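\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}

\begin{document}
\title[The Page and the Chen-LeBrun-Weber metrics]{On the first eigenvalue of the Page and the Chen-LeBrun-Weber metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hall and Murphy's bounds for the first non-zero eigenvalue of the Laplacian of the Page and the Chen-LeBrun-Weber Einstein metrics. All the arithmetic is rational and can be done by hand. For the Chen-LeBrun-Weber metric the argument improves the bound from $2.11\Lambda$ to $2\Lambda$, where $\Lambda$ is the Einstein constant, and so shows that this metric is conformally unstable.
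\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}
This note concerns the Page metric $g_{P}$ on $\mathbb{CP}^{2}\sharp\overline{\mathbb{CP}}^{2}$ \cite{Pa} and the Chen-LeBrun-Weber (CLW) metric $g_{CLW}$ on $\mathbb{CP}^{2}\sharp2\overline{\mathbb{CP}}^{2}$ \cite{CLW}. Both satisfy $\Ric(g)=\Lambda g$ with $\Lambda>0$. We prove the following.

\begin{theorem}\label{main}
The first non-zero eigenvalues of the scalar Laplacians of $g_{P}$ and $g_{CLW}$ satisfy
$$\frac{4}{3}\Lambda<\lambda_{1}^{P}<1.89\Lambda \qquad\text{and}\qquad \frac{4}{3}\Lambda<\lambda_{1}^{CLW}<2\Lambda.$$
\end{theorem}

This contains the main theorem of Hall and Murphy \cite{HM1}, whose upper bounds are $1.89\Lambda$ and $2.11\Lambda$. As in their paper, the lower bounds come from the Lichnerowicz-Obata theorem \cite{Bes,Ob}: a closed $4$-manifold with $\Ric\geq\Lambda g>0$ has $\lambda_{1}\geq 4\Lambda/3$, with equality only for the round sphere. So only the upper bounds need proof.

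Cao, Hamilton and Ilmanen \cite{CHI} showed that a closed Einstein $4$-manifold with an eigenvalue in $(4\Lambda/3,2\Lambda)$ is linearly unstable for the Ricci flow in a conformal direction. Hence we obtain:

\begin{cor}
The CLW metric, like the Page metric, is destabilised by a conformal perturbation.
\end{cor}

Biquard and Ozuch \cite{BO} have proved by other means that the CLW metric is unstable. Numerical evidence for $\lambda_{1}^{CLW}<2\Lambda$ was given in \cite{HM2}; we know of no earlier proof of this inequality.

The proof in \cite{HM1} starts from decimal approximations to the K\"ahler classes associated with the two metrics. It finds $\Lambda$ from the Gauss-Bonnet and signature formulae and then evaluates a Rayleigh quotient numerically, with a margin of less than half a percent. None of these steps is needed here. For the Page metric we keep the test function of \cite{HM1}, up to an affine change, but write it in Page's own coordinates, where the integrands are polynomials. For the CLW metric we use a test function that is odd under the symmetry of the moment polygon. The Einstein constant, and all that we need to know about the K\"ahler class, follow from evaluating the scalar curvature at three vertices and computing one moment of the polygon.

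Several ingredients have precedents. Donaldson's integration-by-parts formula is used to bound eigenvalues of toric K\"ahler metrics in \cite{HM3}, which also separates even from odd test functions and records Haslhofer's suggestion of trying the formula on the CLW metric. Proposition \ref{energy} is an instance of the weighted form of that formula, due to Apostolov and Maschler \cite{AM}; we include the proof. Division of affine functions by the conformal factor is familiar from the work of Apostolov and Calderbank \cite{AC}.

\subsection{Structure of the paper}
Section \ref{Ray} expresses certain Rayleigh quotients as boundary integrals. Section \ref{Pent} estimates the constants attached to the CLW metric. Section \ref{Test} proves Theorem \ref{main}; the argument given there for the Page metric is independent of Sections \ref{Ray} and \ref{Pent}.

\subsection{Notation and conventions}
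We take $\Delta=d^{*}d$, so that $\lambda_{1}\int f^{2}\leq\int|df|^{2}$ whenever $\int f=0$. The ratio $\lambda_{1}/\Lambda$ is scale invariant, and we rescale metrics freely. Norms and Laplacians without a subscript belong to the K\"ahler metric $g$ introduced below.

\section{A boundary formula for the Rayleigh quotient}\label{Ray}
Let $(M^{4},g)$ be a compact toric K\"ahler surface with scalar curvature $S$. Its moment polygon $P\subset\mathbb{R}^{2}$ is cut out by inequalities $l_{r}\geq0$, where the $l_{r}$ are affine with primitive integral gradients. We use the following standard facts; see \cite{Abr} for the first two.
\begin{itemize}
\item Over the interior of $P$ we have $g=u_{ij}dx_{i}dx_{j}+u^{ij}d\theta_{i}d\theta_{j}$, where $u-\frac12\sum l_{r}\log l_{r}$ is smooth on $P$ and the $\theta_{i}$ have period $2\pi$. Smooth functions $F$ on $P$ lift to smooth functions on $M$, with
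$$\int_{M}F\,dV_{g}=4\pi^{2}\int_{P}F\,dx,\quad |dF|^{2}=u^{ij}F_{i}F_{j},\quad \Delta F=-(u^{ij}F_{j})_{i}.$$
\item The metric is extremal exactly when $S$ is affine on $P$.
\item (Donaldson \cite[Lemma 3.3.5]{Don}, in the normalisation of \cite{HM3}.) Define a measure on the edge $l_{r}=0$ by $|d\sigma\wedge dl_{r}|=dx$. Then for all $F\in C^{\infty}(P)$,
\begin{equation}\label{IBP}
\int_{P}\big(u^{ij}F_{ij}+SF\big)\,dx=2\int_{\partial P}F\,d\sigma.
\end{equation}
\end{itemize}
Near a vertex $l=l'=0$, use $(l,l')$ as coordinates. The matrix $(u^{ij})$ is then $\mathrm{diag}(2l,2l')$ up to terms of second order, so
\begin{equation}\label{vertex}
|dl|=|dl'|=0\quad\text{and}\quad\Delta l=\Delta l'=-2\quad\text{at the vertex.}
\end{equation}

Suppose now that $s$ is a positive affine function on $P$ and that $g_{e}=s^{-2}g$ is Einstein with constant $\Lambda$. The formula for scalar curvature under a conformal change \cite{Bes} reads
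\begin{equation}\label{conf}
4\Lambda=s^{2}S-6s\Delta s-12|ds|^{2}.
\end{equation}

\begin{proposition}\label{energy}
If $y$ is affine on $P$ and $f=y/s$, then
$$\int_{M}\big(|df|_{e}^{2}+2\Lambda f^{2}\big)\,dV_{e}=4\pi^{2}\int_{\partial P}y^{2}s^{-4}\,d\sigma.$$
\end{proposition}

\begin{proof}
Put $G=sf^{2}$ and $F=s^{-3}G=y^{2}s^{-4}$. Since $s$ and $sf$ are affine, $G_{ij}=2sf_{i}f_{j}$. Therefore
$$u^{ij}F_{ij}=2s^{-2}|df|^{2}+2\langle d(s^{-3}),dG\rangle+12s^{-5}|ds|^{2}G.$$
Integrate the middle term by parts on $M$, using $\Delta(s^{-3})=-3s^{-4}\Delta s-12s^{-5}|ds|^{2}$. Then (\ref{IBP}) becomes
$$\int_{P}\Big(2s^{-2}|df|^{2}+s^{-4}f^{2}\big(s^{2}S-6s\Delta s-12|ds|^{2}\big)\Big)dx=2\int_{\partial P}y^{2}s^{-4}\,d\sigma.$$
Now apply (\ref{conf}), together with $|df|_{e}^{2}=s^{2}|df|^{2}$ and $dV_{e}=s^{-4}dV_{g}$.
\end{proof}

\section{The Chen-LeBrun-Weber pentagon}\label{Pent}
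By its construction in \cite{CLW}, the CLW metric is a multiple of $S^{-2}g$, where $g$ is an extremal K\"ahler metric with positive, non-constant scalar curvature $S$. It lives on the one-point blow-up of $\mathbb{CP}^{1}\times\mathbb{CP}^{1}$, in a class giving the two factors equal area. An extremal metric is invariant under a maximal torus of automorphisms \cite{Cal}, so $g$ is toric. After scaling, its polygon is
$$P=\{|x_{1}|\leq1,\ |x_{2}|\leq1,\ t\leq b\},\qquad t=x_{1}+x_{2},$$
for some $b\in(0,2)$. With $y=x_{1}-x_{2}$, this is the region $-2\leq t\leq b$, $|y|\leq2-|t|$, and $dx=\frac12\,dt\,dy$.

Equation (\ref{IBP}) for affine $F$ determines the affine function $S$ from $P$, so $S$ is symmetric in $x_{1}$ and $x_{2}$. Thus
$$S=cs,\qquad s=1-kt>0,$$
with constants $c>0$ and $k\neq0$. We normalise the CLW metric to be $g_{e}=s^{-2}g$.

\begin{lemma}\label{constants}
We have $b>1$, $k>\frac15$ and $\Lambda>1-\frac{4}{19}k$.
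\end{lemma}

\begin{proof}
By (\ref{vertex}), $\Delta t$ equals $0$, $-4$ and $2$ at the vertices with $t=0$, $-2$ and $b$ respectively. There $s$ takes the values $1$, $p=1+2k$ and $q=1-kb$, and (\ref{conf}) reduces to $4\Lambda=cs^{3}+6ks\Delta t$. The first vertex gives $c=4\Lambda$. With $\psi(z)=z+1+z^{-1}$, the other two then give
\begin{equation}\label{three}
\Lambda=\frac{3}{\psi(p)}=1-\frac{4k}{3/k+6+4k},\qquad b=\frac{\psi(p)}{\psi(q)}.
\end{equation}

Next take $F=t$ in (\ref{IBP}). As $\int_{\partial P}t\,d\sigma=2\int_{-2}^{b}t\,dt+b(2-b)=2b-4$, we get
$$\int_{-2}^{b}t(1-kt)(2-|t|)\,dt=\frac{b-2}{\Lambda}.$$
The left side equals $-\frac43+b^{2}-\frac13b^{3}-k\big(\frac43+\frac23b^{3}-\frac14b^{4}\big)$. Substituting $3/\Lambda=3+2k-2k/(1+2k)$, we obtain
\begin{equation}\label{L}
L(k,b):=k\Big(2b+2b^{3}-\frac34b^{4}\Big)+\frac{2k}{1+2k}(2-b)+(b-1)^{3}=1.
\end{equation}
Since $1+2k>0$ and $0<b<2$, this forces $k>0$. For $k>0$ the function $L$ increases in $k$, and also in $b$, because
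$$\partial_{b}L=2k-\frac{2k}{1+2k}+3kb^{2}(2-b)+3(b-1)^{2}>0.$$

Suppose $b\leq1$. Then $\psi(p)\leq\psi(q)=\psi(1/q)$, so $1\geq pq\geq(1+2k)(1-k)$. Hence $k\geq\frac12$ and $kb=1-q\geq1-1/p\geq\frac12$. This gives $L\geq1+\frac12(2-b)-(1-b)>1$, contradicting (\ref{L}). So $b>1$.

As $L(\frac14,1)=\frac{13}{16}+\frac13>1$, it follows that $k<\frac14$. Then $3/k+6+4k>19$, and (\ref{three}) gives the bound on $\Lambda$.

Finally, if $k\leq\frac15$, then $b\leq\frac13\psi(\frac75)<\frac{21}{20}$, and so $L\leq L(\frac15,\frac{21}{20})<0.71+0.28<1$. This again contradicts (\ref{L}).
\end{proof}

\section{The test functions}\label{Test}

\begin{proof}[Proof of Theorem \ref{main} for the Page metric]
Let $\nu$ be the positive root of $\nu^{4}+4\nu^{3}-6\nu^{2}+12\nu-3$, and put $m=\nu^{2}$. On the dense open set $(-1,1)\times S^{3}$, Page's metric is
$$g_{P}=\frac{3(1+m)}{\Lambda}\left(\frac{dz^{2}}{A}+\frac{A\,\sigma_{3}^{2}}{4(3+m)^{2}}+\frac{1-mz^{2}}{3+6m-m^{2}}(\sigma_{1}^{2}+\sigma_{2}^{2})\right),$$
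where the $\sigma_{i}$ are the standard invariant one-forms on $S^{3}$ and
$$A=\frac{(1-z^{2})\big(3-m-m(1+m)z^{2}\big)}{1-mz^{2}}$$
(see \cite{Pa}, or \cite[\S2.1]{HKSW} for these coordinates). The volume form is a constant multiple of $(1-mz^{2})\,dz\wedge\sigma_{1}\wedge\sigma_{2}\wedge\sigma_{3}$. So $z$ has mean zero, and
$$\frac{\lambda_{1}^{P}}{\Lambda}\leq\frac{\int_{-1}^{1}(1-z^{2})\big(3-m-m(1+m)z^{2}\big)\,dz}{3(1+m)\int_{-1}^{1}z^{2}(1-mz^{2})\,dz}=\frac{2(15-6m-m^{2})}{3(5+2m-3m^{2})}.$$
The quartic increases on $(0,\infty)$, and is negative at $0.28$ and positive at $\frac12$. Thus $\frac1{13}<m<\frac14$. On this interval the numerator of the last fraction decreases and its denominator increases. The fraction is therefore less than its value at $m=\frac{1}{13}$, which is $\frac{1228}{651}<1.89$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the CLW metric]
Take $f=y/s$ with $y=x_{1}-x_{2}$. It has mean zero for $g_{e}$, by the symmetry of $P$ and $s$. Proposition \ref{energy} gives
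$$(\lambda_{1}^{CLW}+2\Lambda)\int_{P}y^{2}s^{-6}\,dx\leq\int_{\partial P}y^{2}s^{-4}\,d\sigma.$$
The planar vector field $y^{2}s^{-4}(x_{1}\partial_{1}+x_{2}\partial_{2})$ has divergence $4y^{2}s^{-5}$. Its outward flux through the edge $l_{r}=0$ is $l_{r}(0)\int y^{2}s^{-4}d\sigma$, and each $l_{r}(0)$ is either $1$ or $b>1$. So the right side above is at most $4\int_{P}y^{2}s^{-5}dx$. Integrating out $y$, we find
\begin{equation}\label{mean}
\lambda_{1}^{CLW}+2\Lambda\leq4\big(1-k\,T(k,b)\big),
\end{equation}
where $T(k,b)$ is the mean of $t$ on $[-2,b]$ for the weight $(2-|t|)^{3}(1-kt)^{-6}$.

This mean increases with $b$. It also increases with $k$, since $\partial_{k}T$ is the covariance of the increasing functions $t$ and $6t/(1-kt)$. By Lemma \ref{constants}, $T(k,b)\geq T(\frac15,1)$.

To compute this last number, set $\tau=t/(1-t/5)$ and $r=2+\frac25\tau-|\tau|$. Then
$$t=\frac{\tau}{1+\tau/5},\qquad (2-|t|)^{3}(1-t/5)^{-6}\,dt=r^{3}(1+\tau/5)\,d\tau.$$
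Hence $T(\frac15,1)=I_{1}/(I_{0}+I_{1}/5)$, where
\begin{align*}
I_{0}&=\int_{-10/7}^{5/4}r^{3}\,d\tau=\frac{20}{7}+\frac{5785}{1024}<8.6,\\
I_{1}&=\int_{-10/7}^{5/4}\tau r^{3}\,d\tau=-\frac{40}{49}+\frac{2815}{1024}>1.9.
\end{align*}
(In each line the two terms come from $\tau<0$ and $\tau>0$.) So $T(\frac15,1)>1.9/8.98>\frac{4}{19}$. By (\ref{mean}) and Lemma \ref{constants},
$$\lambda_{1}^{CLW}+2\Lambda<4\Big(1-\frac{4}{19}k\Big)<4\Lambda.\qedhere$$
\end{proof}

\end{document}
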